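\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\def\ve{\varepsilon}
\def\vk{\varkappa}
\def\mx{\mathsf m}
\def\fr{\mathsf f}
\def\R{\mathbb R}
\def\D{\mathfrak D^\varepsilon}
\def\Pg{\mathsf P}
\def\Pc{\mathcal P}
\def\Ks{\mathbb K^\star}
\def\X{\mathbb X}
\def\bb{\mathfrak b}
\def\one{\mathbf 1}
\def\wto{\rightharpoonup}
\def\fin{\hfill$\square$\medskip}
\newcommand{\pf}[1]{\noindent{\bf Proof of #1.}}

\begin{document}

\title{Homogenization of immiscible incompressible two-phase flow in double porosity media with arbitrary capillary pressure curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study immiscible incompressible two-phase flow in a periodic fractured medium whose blocks have size $\ve$ and permeability of order $\vk(\ve)\to0$. In the homogenization theorems of Amaziane, Jurak, Pankratov and Vrba\v ski, the capillary pressure curves of the two rocks are smooth, bounded and have the same end points. Here they are any two continuous strictly decreasing functions with finite Kirchhoff transforms, so that entry pressures and non-integrable singularities are allowed. For $\vk\sim\ve^2$ we derive the double porosity model whenever the initial saturation of the blocks corresponds to a capillary pressure which the fractures can attain. This condition is void if the range of the matrix curve lies in that of the fracture curve, and for any other pair of curves it cannot be dropped. For all other contrasts we obtain the effective model for arbitrary initial data; at moderate contrast it is in general of Stefan type. We also prove strong convergence and corrector results. The main tool is a family of entropy inequalities which yields an asymptotic maximum principle in the blocks.
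\end{abstract}

\section{Introduction}

Oil recovery, $CO_2$ storage and the isolation of radioactive waste all lead to two-phase flow in fractured rock. The fluids travel through a connected network of fractures and are stored mainly in blocks of low permeability. The exchange between the two is driven by capillarity, so the relative position of the two capillary pressure curves is a central feature of the model.

We first recall the closest work. The double porosity model goes back to \cite{BZK}, and was derived for one phase in \cite{ADH}, where the dilation operator was introduced. Two-phase flow was homogenized by Bourgeat, Luckhaus and Mikeli\'c \cite{BLM} and, for several contrasts, by Yeh \cite{Yeh}. Amaziane, Jurak, Pankratov and Vrba\v ski \cite{AJPV} weakened the hypotheses of these papers, allowing both the saturation and the global pressure to jump at the interface. They proved weak two-scale convergence for the contrasts $\vk=\ve^\theta$, $\theta>0$. Their paper is our starting point. Compressible fluids are treated in \cite{AAMP} and thin fissures in \cite{JPV}. For the linear problem, correctors and error estimates are available even in random media \cite{BDG}.

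In \cite{AJPV} the curves $P_{\fr,c}$ and $P_{\mx,c}$ of the fractures and of the matrix belong to $C^1([0,1])$, have negative derivatives and satisfy
\begin{equation}\label{match}
P_{\fr,c}(0)=P_{\mx,c}(0),\qquad P_{\fr,c}(1)=P_{\mx,c}(1).
\end{equation}
The inverses of the Kirchhoff transforms $\beta_\fr,\beta_\mx$ are assumed to be H\"older continuous. The proof also uses that $\beta_\mx\circ P_{\mx,c}^{-1}\circ P_{\fr,c}\circ\beta_\fr^{-1}$ is Lipschitz. This is a further restriction: for equal linear curves and wetting mobilities $s^3$ in the fractures and $s$ in the matrix, this function behaves like a square root at zero. These hypotheses exclude the Brooks--Corey and van Genuchten laws, among them the non-integrable curves used in the computations of \cite{JPV}.

When (\ref{match}) fails, the transmission condition becomes a monotone graph and a phase can be trapped; see \cite{BLS,CGP}, and \cite{CP} for existence in several dimensions. Homogenization with trapping has been studied in one dimension \cite{DMP,Sch}. We know of no derivation of the double porosity model for curves with different ranges.

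In this paper all the above hypotheses on the curves are removed. We assume only that they are continuous and strictly decreasing, and that $\beta_\fr,\beta_\mx$ are finite. Let $I_\fr,I_\mx$ be their ranges, let $\Pc(S)$ be the matrix saturation in capillary equilibrium with the fracture saturation $S$, and let $\mu=\lim\vk(\ve)/\ve^2$. The results are the following.
\begin{itemize}
\item If $0<\mu<\infty$ and the initial matrix saturation lies in $[\Pc(0),\Pc(1)]$, both saturations converge strongly to a solution of the double porosity model (Theorem \ref{th-crit}). This model is valid for all data if and only if $I_\mx\subset I_\fr$ (Proposition \ref{pr-sharp}). The inclusion holds for Brooks--Corey curves with the larger entry pressure in the matrix.
\item If $\mu=0$ or $\mu=\infty$, a single porosity model is obtained for all curves and all initial data (Theorems \ref{th-high} and \ref{th-mod}). For $\mu=\infty$ and $I_\mx\not\subset I_\fr$ its accumulation term is multivalued.
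\item The gradients converge strongly in the two-scale sense (Theorems \ref{th-macro} and \ref{th-corr}). This strengthens the conclusions of \cite{AJPV} even under (\ref{match}).
\end{itemize}

The main difficulty is that a fracture occupied by one phase does not determine the saturation on the boundary of a block. The usual proof of a maximum principle for the capillary pressure fails, because the fractional flow function jumps at the interface. We show in Lemma \ref{lem-key} that a maximum principle holds asymptotically, the interface error being $O(\vk)$. The same estimate shows that the total velocity in the blocks is negligible.

The results have the following limits. As in \cite{AJPV}, convergence holds along subsequences. If $I_\fr=I_\mx$ we treat all weak solutions; otherwise we treat those obtained by vanishing artificial diffusion, and we prove that they exist. For $0<\mu<\infty$ we do not identify the block problem when the condition on the initial data fails, and we obtain the corrector for the capillary flux in the fractures only if $I_\fr\subset I_\mx$.

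Section \ref{s2} contains the model, the assumptions and the notion of solution. The entropy inequalities and the uniform estimates are proved in Section \ref{s3}. Section \ref{s4} deals with existence and with the compactness of the fracture saturation, and Section \ref{s5} with the dilated functions in the blocks. The main results are stated and proved in Section \ref{s6}.

\section{Formulation of the problem}\label{s2}

We describe the model in subsection \ref{s21}, introduce the global pressure in subsection \ref{s22} and define solutions in subsection \ref{s23}.

\subsection{Microscopic model}\label{s21}

Let $\Omega\subset\R^d$, $d\ge2$, be a bounded Lipschitz domain, let $\Gamma_1\subset\partial\Omega$ have positive surface measure, and set $V=\{\varphi\in H^1(\Omega):\varphi=0\text{ on }\Gamma_1\}$. The cell $Y=(0,1)^d$ contains the closure of a Lipschitz domain $Y_\mx$ with boundary $\Gamma_{\fr\mx}$, and $Y_\fr=Y\setminus\overline{Y_\mx}$ is connected. Let $\widehat\Omega^\ve$ be the union of the cells $\ve(k+Y)$, $k\in\mathbb Z^d$, contained in $\Omega$. The matrix $\Omega^\ve_\mx$ is the union of the corresponding blocks $\ve(k+Y_\mx)$, and $\Omega^\ve_\fr=\Omega\setminus\overline{\Omega^\ve_\mx}$. For $\ell=\fr,\mx$ we write $\one^\ve_\ell$ for the indicator of $\Omega^\ve_\ell$, and
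$$
\Omega_t=\Omega\times(0,t),\qquad \Omega^\ve_{\ell,t}=\Omega^\ve_\ell\times(0,t),\qquad \Sigma^\ve_T=\partial\Omega^\ve_\mx\times(0,T).
$$
An omitted index $\ell$ is that of the subdomain containing $x$. The dilation operator is
$$
\D\varphi(x,y,t)=\varphi(\ve k+\ve y,t)\ \text{ for }x\in\ve(k+Y)\subset\Omega,\qquad \D\varphi=0\ \text{ for }x\notin\widehat\Omega^\ve .
$$
It maps functions on $\Omega^\ve_{\ell,T}$ to functions on $\Omega_T\times Y_\ell$.

As in \cite{AJPV}, both densities equal one. The wetting saturation $S$ and the phase pressures satisfy, in $\Omega^\ve_{\ell,T}$,
\begin{equation}\label{micro}
\begin{gathered}
\Phi^\ve\partial_tS+{\rm div}\,q_w=F_w,\qquad -\Phi^\ve\partial_tS+{\rm div}\,q_n=F_n,\\
q_j=-K^\ve\lambda_{\ell,j}(S)(\nabla p_j-g)\quad(j=w,n),\qquad S=\sigma_\ell(p_n-p_w).
\end{gathered}
\end{equation}
Here $g$ is the gravity vector and $\sigma_\ell$ is the inverse of the capillary pressure curve. The pressures and the normal fluxes are continuous across $\Sigma^\ve_T$. The pressures are given constants on $\Gamma_1$, the rest of $\partial\Omega$ is impermeable, and $S=S^0_\ell$ at $t=0$. The following assumptions hold throughout.
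\begin{itemize}
\item[(A.1)] $0<\Phi_-\le\Phi^\ve\le1$, and $\D\Phi^\ve\to\Phi(x,y)$ in measure on $\Omega\times Y$.
\item[(A.2)] $K^\ve=(\one^\ve_\fr+\vk\one^\ve_\mx)A^\ve$. The matrices $A^\ve(x)$ are symmetric, uniformly bounded and uniformly positive definite, and $\D A^\ve\to K(x,y)$ in measure. Moreover $\vk=\vk(\ve)\in(0,1]$, $\vk\to0$ and $\mu_\ve:=\vk/\ve^2\to\mu\in[0,\infty]$.
\item[(A.3)] $P_{\ell,c}:(0,1)\to\R$ is continuous and strictly decreasing. Its range is the open interval $I_\ell$, with closure $\bar I_\ell$ in $\bar\R=[-\infty,\infty]$. We extend $P_{\ell,c}$ to $[0,1]$ by its limits. Its inverse $\sigma_\ell$ is extended continuously to $\bar\R$, by $1$ to the left of $I_\ell$ and by $0$ to the right.
\item[(A.4)] $\lambda_{\ell,w},\lambda_{\ell,n}:[0,1]\to[0,1]$ are continuous, $\lambda_{\ell,w}$ vanishes exactly at $0$, and $\lambda_{\ell,n}$ exactly at $1$. Hence $\lambda_\ell:=\lambda_{\ell,w}+\lambda_{\ell,n}\ge L_0>0$.
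\item[(A.5)] $S^0_\fr,S^0_\mx:\Omega\to[0,1]$ are measurable. The sources vanish in the matrix. In the fractures,
$$F_w=S^I_wf_I-Sf_P,\qquad F_n=S^I_nf_I-(1-S)f_P,$$
with $0\le f_I,f_P\in L^2(\Omega_T)$ and $0\le S^I_w,S^I_n\le1$. The value of $p_n-p_w$ on $\Gamma_1$ belongs to $\bar I_\fr$.
\end{itemize}
The sum $F=F_w+F_n$ does not depend on $S$. Subtracting constants from the pressures, and one common constant from the two curves, we may assume that
$$p_w=p_n=0\ \text{ on }\Gamma_1,\qquad 0\in\bar I_\fr .$$
The coefficients of \cite{AJPV} satisfy (A.1), (A.2) when $K$ is symmetric and, say, continuous in one of its arguments. Symmetry is used tacitly there, and some such regularity is needed to define $K(x,x/\ve)$.

The function $\Pc=\sigma_\mx\circ P_{\fr,c}:[0,1]\to[0,1]$ is continuous and nondecreasing. Some of our results require the range condition
\begin{equation}\tag{R}
\Pc(0)\le S^0_\mx\le\Pc(1)\quad\text{a.e. in }\Omega .
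\end{equation}
It holds for all data if $I_\mx\subset I_\fr$. It also holds for any curves if $S^0_\mx=\Pc(S^0_\fr)$, which is the form of the initial data in \cite{AJPV}.

\subsection{A fractional flow formulation}\label{s22}

We regard the fractional flow and the capillary mobility as functions of the capillary pressure $r$:
$$
\gamma_\ell(r)=\frac{\lambda_{\ell,w}}{\lambda_\ell}(\sigma_\ell(r)),\qquad
a_\ell(r)=\frac{\lambda_{\ell,w}\lambda_{\ell,n}}{\lambda_\ell}(\sigma_\ell(r)).
$$
Both are continuous with values in $[0,1]$, and $a_\ell>0$ exactly on $I_\ell$. Our last standing assumption is
\begin{itemize}
\item[(A.6)] $a_\fr,a_\mx\in L^1(\R)$.
\end{itemize}
It is automatic for bounded curves. It holds for the Brooks--Corey and van Genuchten--Mualem laws, where $a_\ell(r)=O(r^{-2})$. It says that the Kirchhoff transform
$$\beta_\ell(s)=\int_{P_{\ell,c}(s)}^\infty a_\ell(r)\,dr$$
is finite. Then $\beta_\ell$ is continuous and strictly increasing on $[0,1]$. Since $a_\ell\ge L_0\gamma_\ell(1-\gamma_\ell)$, there is $r_*>0$ such that
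\begin{equation}\label{tail}
|\gamma_\ell(r)-\one_{\{r<0\}}|\le(2/L_0)\,a_\ell(r)\quad\text{for }|r|\ge r_* .
\end{equation}
Consequently $Z(r)=\int_0^r(\gamma_\mx-\gamma_\fr)$ is bounded and continuous on $\bar\R$.

With $\pi=p_n-p_w$, the global pressure is $\Pg_\ell=p_n-\int_0^\pi\gamma_\ell$. The total flux $q=q_w+q_n$ and the wetting flux become
\begin{equation}\label{flux}
q=-K^\ve\lambda_\ell(S)(\nabla\Pg-g),\qquad q_w=\frac{\lambda_{\ell,w}}{\lambda_\ell}(S)\,q-K^\ve\nabla\beta_\ell(S).
\end{equation}

\subsection{Weak formulation of the problem}\label{s23}

The interface condition below is that of Canc\`es and Pierre \cite{CP}. The trace of $S_\ell$ means $\beta_\ell^{-1}$ of the trace of $\beta_\ell(S_\ell)$.

\begin{definition}\label{def-weak}
A weak solution is a pair $(S,\Pg)$ with $0\le S\le1$ and $\Pg_\ell,\beta_\ell(S_\ell)\in L^2(0,T;H^1(\Omega^\ve_\ell))$, such that $\Pg_\fr=0$ and $S_\fr=\sigma_\fr(0)$ on $\Gamma_1$, and:

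(i) for some measurable $\pi:\Sigma^\ve_T\to\bar\R$,
\begin{equation}\label{interface}
S_\fr=\sigma_\fr(\pi),\qquad S_\mx=\sigma_\mx(\pi),\qquad \Pg_\fr-\Pg_\mx=Z(\pi)\quad\text{on }\Sigma^\ve_T;
\end{equation}

(ii) with the fluxes (\ref{flux}), for a.e. $t$ and all $\varphi\in V$,
\begin{align}
\int_\Omega\Phi^\ve(S(t)-S^0)\varphi&=\int_{\Omega_t}(q_w\cdot\nabla\varphi+F_w\varphi),\label{w1}\\
\int_\Omega\big(q(t)\cdot\nabla\varphi+F(t)\varphi\big)&=0.\label{w2}
\end{align}
\end{definition}

For $\eta>0$, an \emph{$\eta$-solution} is a pair $p_w,p_n\in L^2(0,T;V)$ solving (\ref{micro}) with the fluxes $q_w+\eta K^\ve\nabla\pi$ and $q_n-\eta K^\ve\nabla\pi$, where $\pi=p_n-p_w$. Its initial datum $S^{0,\eta}_\ell$ is the projection of $S^0_\ell$ onto $\sigma_\ell([-\eta^{-1/2},\eta^{-1/2}])$. The associated pair $(S,\Pg)$ thus satisfies Definition \ref{def-weak}, with $q_w+\eta K^\ve\nabla\pi$ and $S^{0,\eta}$ in (\ref{w1}). Artificial diffusion of this kind is a usual way to construct solutions; see, e.g., \cite{APP}.

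\begin{definition}
If $I_\fr=I_\mx$, every weak solution is called admissible. Otherwise a weak solution $(S,\Pg)$ is admissible if, for some sequence of $\eta$-solutions with $\eta\to0$, one has $S^\eta\to S$ strongly and $\Pg^\eta\wto\Pg$ weakly in $L^2(\Omega_T)$.
\end{definition}

From now on $(S^\ve,\Pg^\ve)$ is any family of admissible solutions; these exist by Proposition \ref{pr-ex}. The letter $J$ denotes a compact subinterval of $I_\fr$. Constants $C$ do not depend on $\ve,\eta,J$, while $C_J$ may depend on $J$. We write $\|\cdot\|$ for the $L^2$ norm over the domain of a function, time included, and $|\xi|_\ve^2=K^\ve\xi\cdot\xi$.

\section{A priori uniform estimates}\label{s3}

For $u\in H^1(\Omega^\ve_\fr)$, let $\widetilde u\in H^1(\Omega)$ be its harmonic extension into the blocks. The extension preserves pointwise bounds. The trace and Poincar\'e--Wirtinger inequalities in $Y_\fr$, scaling, and Friedrichs' inequality in $V$ give
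\begin{equation}\label{ext}
\|\nabla\widetilde u\|\le C\|\nabla u\|,\qquad\text{and}\qquad\|\widetilde u\|\le C\|\nabla u\|\ \text{ if }u=0\text{ on }\Gamma_1 .
\end{equation}

\subsection{Entropy inequalities}

We use the following form of the chain rule of Alt and Luckhaus \cite{AL}.

\begin{lemma}\label{lem-chain}
Let $(X,\nu)$ be a finite measure space, $\mathcal V$ a separable Hilbert space continuously embedded in $L^2(X)$, and $L\in L^2(0,T;\mathcal V')$. Let $S(t)$ and $S^0$ take values in $[0,1]$ and satisfy
$$\int_X(S(t)-S^0)\varphi\,d\nu=\int_0^t\langle L,\varphi\rangle\quad\text{for a.e. }t\text{ and all }\varphi\in\mathcal V.$$
Let $E(x,\cdot)$ be convex on $[0,1]$, with $E(S)$ and $E(S^0)$ integrable. If $w\in L^2(0,T;\mathcal V)$ and $w\in\partial E(S)$ a.e., then for a.e. $t$
$$\int_XE(S(t))\,d\nu-\int_XE(S^0)\,d\nu\le\int_0^t\langle L,w\rangle .$$
Equality holds if the closure of $\mathcal V$ in $L^2(X)$ contains some $w^0\in\partial E(S^0)$.
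\end{lemma}

\pf{Lemma \ref{lem-chain}} Put $S=S^0$ and $L=0$ for $t\le0$, and $\mathcal E(t)=\int_XE(S(t))\,d\nu$. By convexity,
$$
\mathcal E(\tau)-\mathcal E(\tau-h)\le\Big\langle\int_{\tau-h}^\tau L,\,w(\tau)\Big\rangle,\qquad
\mathcal E(\tau+h)-\mathcal E(\tau)\ge\Big\langle\int_\tau^{\tau+h}L,\,w(\tau)\Big\rangle .
$$
Divide by $h$, integrate over $\tau\in(0,t)$ and let $h\to0$. The first relation gives the inequality at the Lebesgue points of $\mathcal E$. The second gives its converse, because $\mathcal E(\tau)-\mathcal E(0)\ge\int_Xw^0(S(\tau)-S^0)\,d\nu\to0$ as $\tau\to0$. \fin

A \emph{weight} is a piecewise continuous function $\omega:\R\to[0,1]$. To a weight we associate
$$
\phi(r)=\int_0^r\omega,\qquad H_\ell(r)=\int_0^r\gamma_\ell\,\omega,\qquad
E^\omega_\ell(s)=\int_s^{\sigma_\ell(0)}\phi(P_{\ell,c}(z))\,dz .
$$
The function $E^\omega_\ell$ is convex on $[0,1]$, is nondecreasing with respect to $\omega$, and satisfies
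\begin{equation}\label{E}
-\phi(r)\in\partial E^\omega_\ell(\sigma_\ell(r)),\qquad 0\le E^\omega_\ell(\sigma_\ell(r))\le|\phi(r)|,\qquad E_\ell^\omega(S_\ell^{0,\eta})\le E_\ell^\omega(S_\ell^0).
\end{equation}

We treat two cases together.
\begin{itemize}
\item[(a)] $(S,\Pg)$ comes from an $\eta$-solution.
\item[(b)] $I_\fr=I_\mx$, $(S,\Pg)$ is a weak solution, and $\omega\in L^1(\R)$. We then set $\eta=0$, $S^{0,\eta}=S^0$ and $\pi=P_{\ell,c}(S_\ell)$. The two traces of $\pi$ agree and satisfy (\ref{interface}), since $\gamma_\fr=\gamma_\mx$ outside $I_\fr$.
\end{itemize}
In both cases, if $|h|\le Ca_\ell$, then $\int_0^\pi h$ is a Lipschitz function of $\beta_\ell(S)$ in $\Omega^\ve_{\ell,T}$, with gradient $-(h/a_\ell)(\pi)\nabla\beta_\ell(S)$. Such products are taken to be zero where $S\in\{0,1\}$. We set
$$
d_\omega=\frac{\omega}{a_\ell}(\pi)\,|\nabla\beta_\ell(S)|_\ve^2,\qquad
R_\omega=FH_\fr(\pi)-F_w\phi(\pi).
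$$
A pair $\Psi=(\Psi_\fr,\Psi_\mx)$ with $\Psi_\ell\in L^2(0,T;H^1(\Omega^\ve_\ell))$ is \emph{compatible with $\omega$} if
$$
\Psi_\fr=0\ \text{ on }\Gamma_1,\qquad \Psi_\fr-\Psi_\mx=\int_0^\pi(\gamma_\mx-\gamma_\fr)\,\omega\ \text{ on }\Sigma^\ve_T .
$$
Its gradient is taken in each subdomain separately.

\begin{lemma}\label{lem-entropy}
In cases (a) and (b), if $\Psi$ is compatible with $\omega$, then for a.e. $t$
\begin{multline}\label{entropy}
\int_\Omega\Phi^\ve E^\omega(S(t))+\int_{\Omega_t}\big(d_\omega+\eta\,\omega(\pi)|\nabla\pi|_\ve^2-q\cdot\nabla\Psi\big)\\
\le\int_\Omega\Phi^\ve E^\omega(S^{0,\eta})+\int_{\Omega^\ve_{\fr,t}}(F\Psi_\fr+R_\omega).
\end{multline}
There is a function $\rho:\R\to[0,2]$, vanishing outside $\bar I_\fr$ and tending to zero at $\pm\infty$, such that
\begin{equation}\label{source}
R_\omega\le(f_I+f_P)\Big|\int_0^\pi\rho\,\omega\Big|\le2(f_I+f_P)\int_{I_\fr}\omega .
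\end{equation}
\end{lemma}

\pf{Lemma \ref{lem-entropy}} In case (b), suppose first that $\omega$ is supported in some $J$. Then in both cases $\phi(\pi)$ and $\Psi+H(\pi)$ belong to $L^2(0,T;V)$, since they have no jump on $\Sigma^\ve_T$. Apply Lemma \ref{lem-chain} to (\ref{w1}) with $d\nu=\Phi^\ve dx$ and $w=-\phi(\pi)$. By (\ref{flux}),
$$q_w\cdot\nabla\phi(\pi)=q\cdot\nabla H(\pi)+d_\omega .$$
Equation (\ref{w2}), tested with $\Psi+H(\pi)$, gives
$$-\int_\Omega q\cdot\nabla H(\pi)=\int_\Omega q\cdot\nabla\Psi+\int_{\Omega^\ve_\fr}F\,(\Psi_\fr+H_\fr(\pi)).$$
These relations yield (\ref{entropy}).

For a general weight in case (b), take $J_k\uparrow I_\fr$ and $\omega_k=\omega\one_{J_k}$. Fix $r_0\in I_\fr=I_\mx$. By (A.4), $|\gamma_\ell-\one_{\{r<r_0\}}|\le Ca_\ell$ on $\R$. Hence the functions
$$\Psi^k_\ell=\Psi_\ell+\int_0^\pi(\gamma_\ell-\one_{\{r<r_0\}})(\omega-\omega_k)\,dr$$
form a pair compatible with $\omega_k$, and they tend to $\Psi_\ell$ in $L^2(0,T;H^1(\Omega^\ve_\ell))$ by dominated convergence. Let $k\to\infty$ in (\ref{entropy}). The terms $d_{\omega_k}$ increase to $d_\omega$, and the corresponding functions $E^{\omega_k}$, $\phi(\pi)$, $H_\fr(\pi)$ converge uniformly. This proves (\ref{entropy}).

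Finally, $R_\omega=F_n\int_0^\pi\gamma_\fr\omega-F_w\int_0^\pi(1-\gamma_\fr)\omega$, and $\sigma_\fr$ is nonincreasing. Thus
$$
R_\omega\le\int_0^\pi(f_I\gamma_\fr+f_P\sigma_\fr)\omega\quad(\pi\ge0),\qquad
R_\omega\le\int_\pi^0\big(f_I(1-\gamma_\fr)+f_P(1-\sigma_\fr)\big)\omega\quad(\pi\le0).
$$
Take $\rho=\gamma_\fr+\sigma_\fr$ for $r\ge0$ and $\rho=2-\gamma_\fr-\sigma_\fr$ for $r<0$, and recall that $0\in\bar I_\fr$. \fin

\subsection{Energy estimate and asymptotic maximum principle}

By Young's inequality there is $C_1=C_1(L_0)$ such that, for $L_0\le\lambda\le2$,
\begin{equation}\label{young}
\lambda K^\ve(\xi-g)\cdot(\xi+\xi'+\xi'')\ge\tfrac{L_0}2|\xi|_\ve^2-C_1\big(|g|_\ve^2+|\xi'|_\ve^2+|\xi''|_\ve^2\big).
\end{equation}
We fix $M=\max\{1,8C_1/L_0^2\}$ and set
$$
\omega_0=\min\big\{1,\ \one_{[-r_*,r_*]}+M(a_\fr+a_\mx)\big\},\qquad e(J)=\int_{I_\fr\setminus J}\omega_0 .
$$
The weight $\omega_0$ is integrable, $\omega_0\ge a_\ell$, and $e(J)\to0$ as $J\uparrow I_\fr$. Allowing for the moment $J=\emptyset$, put
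$$
\omega_J=\omega_0\one_{\R\setminus J},\qquad
\Theta^J_\ell=\int_0^\pi(\gamma_\ell-\one_{\{r<0\}})(1-\omega_0)\one_{\R\setminus J}\,dr .
$$
Where the integrand does not vanish, (\ref{tail}) holds and $\omega_J\ge Ma_\ell$. Therefore
\begin{equation}\label{theta}
|\Theta^J|\le C,\qquad|\nabla\Theta^J|\le C|\nabla\beta(S)|,\qquad C_1|\nabla\Theta^J|_\ve^2\le\tfrac12d_{\omega_J}.
\end{equation}
By (\ref{interface}),
\begin{equation}\label{jump}
(\Pg_\fr+\Theta^J_\fr)-(\Pg_\mx+\Theta^J_\mx)=\int_0^\pi(\gamma_\mx-\gamma_\fr)(\omega_J+\one_J)\quad\text{on }\Sigma^\ve_T .
\end{equation}

We prove the estimates (\ref{energy}), (\ref{key}) and (\ref{sharp}) below in cases (a) and (b). They involve only continuous functions of $S$, and weakly lower semicontinuous norms of gradients on the left. They therefore pass to the limit $\eta\to0$ and hold for all admissible solutions.

\begin{lemma}\label{lem-energy}
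We have
\begin{equation}\label{energy}
\|\nabla\Pg^\ve_\fr\|^2+\|\nabla\beta_\fr(S^\ve_\fr)\|^2+\vk\|\nabla\Pg^\ve_\mx\|^2+\vk\|\nabla\beta_\mx(S^\ve_\mx)\|^2\le C .
\end{equation}
In particular,
\begin{equation}\label{small}
\|q\|_{L^2(\Omega^\ve_{\mx,T})}+\|q_w\|_{L^2(\Omega^\ve_{\mx,T})}\le C\sqrt\vk .
\end{equation}
\end{lemma}

\pf{Lemma \ref{lem-energy}} By (\ref{jump}), $\Psi=\Pg+\Theta^\emptyset$ is compatible with $\omega_0$. By (\ref{young}) and (\ref{theta}),
$$d_{\omega_0}-q\cdot\nabla\Psi\ge\tfrac12|\nabla\beta(S)|_\ve^2+\tfrac{L_0}2|\nabla\Pg|_\ve^2-C.$$
By (\ref{ext}), (\ref{E}) and (\ref{source}), the right-hand side of (\ref{entropy}) is at most $C(1+\|\nabla\Pg_\fr\|)$. Letting $t\to T$ gives the result. \fin

Let $T^J_\ell$ be the projection of $[0,1]$ onto $\sigma_\ell(J)$, and let $\beta^J_\ell=\beta_\ell-\beta_\ell\circ T^J_\ell$. The next lemma is the main estimate of the paper.

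\begin{lemma}\label{lem-key}
Assume (R). Then, for every $J$,
\begin{equation}\label{tails}
\limsup_{\ve\to0}\big(\|\nabla\beta^J_\fr(S^\ve_\fr)\|^2+\vk\|\nabla\beta^J_\mx(S^\ve_\mx)\|^2\big)\le Ce(J).
\end{equation}
Moreover, as $\ve\to0$,
\begin{equation}\label{maxp}
\vk\|\nabla\Pg^\ve_\mx\|^2\to0,\qquad\big\|{\rm dist}\big(S^\ve_\mx,[\Pc(0),\Pc(1)]\big)\big\|\to0 .
\end{equation}
\end{lemma}

\pf{Lemma \ref{lem-key}} In $\Omega^\ve_{\fr,T}$ define
$$W=\Pg_\fr+\Theta^J_\fr-\int_0^\pi(\gamma_\mx-\gamma_\fr)\one_J .$$
Since $\min_Ja_\fr>0$, the bounds (\ref{ext}), (\ref{theta}) and (\ref{energy}) give $\|\nabla\widetilde W\|\le C_J$. By (\ref{jump}), the pair
$$\Psi_\fr=0,\qquad\Psi_\mx=\Pg_\mx+\Theta^J_\mx-\widetilde W$$
is compatible with $\omega_J$. In the matrix, (\ref{young}) and (\ref{theta}) yield
$$
d_{\omega_J}-q\cdot\nabla\Psi\ge\tfrac12d_{\omega_J}+\tfrac{L_0}2|\nabla\Pg_\mx|_\ve^2-C\vk\big(1+|\nabla\widetilde W|^2\big).
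$$
In both subdomains $d_{\omega_J}\ge|\nabla\beta^J(S)|_\ve^2$.

By (R), each $S^0_\ell(x)$ equals $\sigma_\ell(r)$ for some $r\in\bar I_\fr$. As $0\in\bar I_\fr$, (\ref{E}) gives $E^{\omega_J}(S^{0,\eta})\le e(J)$. By (\ref{source}), $R_{\omega_J}\le2(f_I+f_P)e(J)$. Finally, $E^{\omega_J}_\mx\ge E^*$, where $E^*$ is the matrix entropy of the weight $\omega_0\one_{\R\setminus I_\fr}$. Thus (\ref{entropy}) implies
\begin{equation}\label{key}
\int_{\Omega^\ve_{\mx,T}}E^*(S_\mx)+\|\nabla\beta^J_\fr(S_\fr)\|^2+\vk\|\nabla\beta^J_\mx(S_\mx)\|^2+\vk\|\nabla\Pg_\mx\|^2\le Ce(J)+C_J\vk .
\end{equation}
This proves (\ref{tails}). The first and the last terms on the left do not depend on $J$, so they tend to zero with $\ve$. The function $E^*$ is continuous, and it is positive outside $\sigma_\mx(\bar I_\fr)=[\Pc(0),\Pc(1)]$ because $\omega_0>0$ on $I_\mx$. This gives (\ref{maxp}). \fin

The last estimate is used only for the correctors.

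\begin{lemma}\label{lem-sharp}
Let $\omega$ be a weight supported in $J$, and $\bb_\ell(s)=\int_{P_{\ell,c}(s)}^\infty\sqrt{a_\ell\,\omega}$. For a.e. $t$,
\begin{equation}\label{sharp}
\int_\Omega\Phi^\ve\big(E^\omega(S^\ve(t))-E^\omega(S^0)\big)+\int_{\Omega_t}|\nabla\bb(S^\ve)|_\ve^2\le\int_{\Omega^\ve_{\fr,t}}R_\omega+C_J\sqrt\vk ,
\end{equation}
where $R_\omega$ is evaluated at $\pi=P_{\fr,c}(S^\ve_\fr)$.
\end{lemma}

\pf{Lemma \ref{lem-sharp}} Let $W=\int_0^\pi(\gamma_\mx-\gamma_\fr)\omega$ in $\Omega^\ve_{\fr,T}$, so that $\|\nabla\widetilde W\|\le C_J$. Use (\ref{entropy}) with $\Psi=(0,-\widetilde W)$, and then (\ref{small}). We have $d_\omega=|\nabla\bb(S)|_\ve^2$, and $R_\omega$ does not change when $\pi$ is projected onto $\bar I_\fr$. \fin

\section{Compactness and convergence results}\label{s4}

We first prove a compactness lemma and deduce the existence of solutions. We then turn to the fracture saturation as $\ve\to0$.

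\subsection{A compactness lemma and existence of solutions}

The following variant of the Aubin--Lions lemma is known, as is its combination with monotonicity; see \cite{Mou}.

\begin{lemma}\label{lem-cc}
Let $\mathcal O$ be a bounded open set. Let $m_k$ be bounded in $L^\infty(\mathcal O\times(0,T))$, with $\partial_tm_k$ bounded in $L^2(0,T;H^{-1}(\mathcal O))$. If $z_k\wto0$ in $L^2(0,T;H^1(\mathcal O))$, then $\iint m_kz_k\to0$.
\end{lemma}

\pf{Lemma \ref{lem-cc}} By the Aubin--Lions lemma, $(m_k)$ is relatively compact in $L^2(0,T;H^{-1}(\mathcal O))$. Hence $\iint\zeta m_kz_k\to0$ for $\zeta\in C^\infty_c(\mathcal O)$. The remainder is at most $C\|1-\zeta\|$, which is as small as we wish. \fin

We also use an elementary consequence of uniform continuity.
\begin{itemize}
\item[(M)] If $h$ is monotone and uniformly continuous, and $\int(h(z_k)-h(z))(z_k-z)\to0$, then $h(z_k)-h(z)\to0$ in measure.
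\end{itemize}
It applies to $h=\sigma_\ell$ and to $h=\beta_\ell^{-1}$.

\begin{proposition}\label{pr-ex}
For each $\ve>0$ there exists an admissible solution.
\end{proposition}

\pf{Proposition \ref{pr-ex}} In this proof the constants may depend on $\ve$.

\emph{Step 1: existence of $\eta$-solutions.} Use the implicit Euler scheme with step $\tau$. To solve one step, take $\hat\pi\in L^2(\Omega)$ and replace the new saturation everywhere by $\sigma(\hat\pi)$. The resulting linear problem is coercive on $V^2$, because $\lambda_w|\xi_w|^2+\lambda_n|\xi_n|^2+\eta|\xi_n-\xi_w|^2$ is uniformly positive definite. The map $\hat\pi\mapsto p_n-p_w$ is continuous in $L^2(\Omega)$ and its range is bounded in $V$. Schauder's theorem gives a fixed point.

Test the two equations with $p_w$ and $p_n$, and use (\ref{E}) with $\omega\equiv1$; note that $E^1(S^{0,\eta})\le\eta^{-1/2}$. This bounds the piecewise constant functions $p^\tau_w,p^\tau_n$ in $L^2(0,T;V)$, and we pass to weak limits. The piecewise affine interpolant of $\Phi^\ve S^\tau$ has a time derivative bounded in $L^2(0,T;V')$, and differs from $\Phi^\ve S^\tau$ by $O(\tau)$ in that space. By Lemma \ref{lem-cc}, $\iint\Phi^\ve(\sigma(\pi^\tau)-\sigma(\pi))(\pi^\tau-\pi)\to0$. By (M), $S^\tau\to\sigma(\pi)$ strongly, and the limit is an $\eta$-solution.

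\emph{Step 2: the limit $\eta\to0$.} Use (\ref{entropy}) with $\omega\equiv1$ and $\Psi=\Pg$. By (\ref{source}), $R_1\le(f_I+f_P)(\delta|\pi|+C_\delta)$ for every $\delta>0$. Hence
$$\eta\|\nabla\pi^\eta\|^2\le C\big(\eta^{-1/2}+1+C_\delta+\delta\|\nabla\pi^\eta\|\big),$$
and so $\eta\nabla\pi^\eta\to0$ in $L^2$. By (\ref{energy}), (\ref{interface}) and the boundedness of $Z$, the functions $\Pg^\eta_\ell$ and $\beta_\ell(S^\eta_\ell)$ are bounded in $L^2(0,T;H^1(\Omega^\ve_\ell))$. Write their weak limits, along a subsequence, as $\Pg_\ell$ and $\beta_\ell(S_\ell)$. Lemma \ref{lem-cc} with $m=\Phi^\ve S^\eta_\ell$, and (M), give $S^\eta_\ell\to S_\ell$ in $L^2$. We can therefore pass to the limit in (\ref{w1}) and (\ref{w2}).

By the multiplicative trace inequality, the traces of $S^\eta_\ell$ converge a.e. along a subsequence. The set $\{(\sigma_\fr(r),\sigma_\mx(r),Z(r)):r\in\bar\R\}$ is compact, and its sections with the first two coordinates fixed are intervals. Since $\Pg^\eta_\fr-\Pg^\eta_\mx$ converges weakly on $\Sigma^\ve_T$, the triple $(S_\fr,S_\mx,\Pg_\fr-\Pg_\mx)$ belongs to this set a.e. Taking for $\pi$ the least corresponding $r$ gives (\ref{interface}). \fin

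\subsection{Compactness of the fracture saturation}

We recall three properties of $\D$, which is the unfolding operator of \cite{CDG}; see also \cite{All}.
\begin{itemize}
\item[(D.1)] $\int_{\Omega\times Y}\D\varphi=\int_{\widehat\Omega^\ve}\varphi$, where $|\Omega\setminus\widehat\Omega^\ve|\to0$, and $\nabla_y\D\varphi=\ve\D\nabla\varphi$.
\item[(D.2)] $\D\varphi\to\varphi$ in $L^2(\Omega_T\times Y)$ for each $\varphi\in L^2(\Omega_T)$.
\item[(D.3)] If $z^\ve\wto z$ in $L^2(0,T;H^1(\Omega))$, then $\D z^\ve\wto z$ in $L^2$. Along a subsequence, $\D\nabla z^\ve\wto\nabla z+\nabla_yz_1$ in $L^2$, with $z_1\in L^2(\Omega_T;H^1_{per}(Y))$.
\end{itemize}
Weak or strong convergence of dilated functions is what we mean by weak or strong two-scale convergence.

Let $u^\ve$ be the extension of $\beta_\fr(S^\ve_\fr)$ and let $s^\ve=\D S^\ve_\mx$. By (\ref{ext}) and (\ref{energy}), any sequence $\ve\to0$ has a subsequence along which
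\begin{equation}\label{limits}
u^\ve\wto u,\quad\widetilde\Pg^\ve_\fr\wto\Pg\quad\text{in }L^2(0,T;H^1(\Omega)),\qquad s^\ve\wto s\quad\text{in }L^2(\Omega_T\times Y_\mx).
\end{equation}
We fix such a subsequence. From now on $S=\beta_\fr^{-1}(u)$, $\Pg$ and $s$ denote these limits.

\begin{proposition}\label{pr-comp}
For every $\mu\in[0,\infty]$ we have $\|S^\ve_\fr-S\|_{L^2(\Omega^\ve_{\fr,T})}\to0$, and $\D u^\ve\to u$ in $L^2(\Omega_T;H^1(Y))$.
\end{proposition}

\pf{Proposition \ref{pr-comp}} By (A.1), (D.2) and (D.3),
\begin{equation}\label{fixed}
\int_{\Omega^\ve_{\ell,T}}\Phi^\ve h\,(u^\ve-u)\to0\quad\text{for every }h\in L^\infty(\Omega_T).
\end{equation}
We claim that the nonnegative quantity
$$Q^\ve_\fr=\int_{\Omega^\ve_{\fr,T}}\Phi^\ve(S^\ve_\fr-S)(u^\ve-u)$$
tends to zero. The first assertion then follows from (M). The second follows from the first and from $\|\nabla_y\D u^\ve\|\le C\ve$.

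\emph{The case $\mu<\infty$.} Take $\zeta\in C^\infty_c(Y_\mx)$ with $0\le\zeta\le1$, extend it periodically, and set $\zeta^\ve=\one^\ve_\mx\zeta(x/\ve)$. Test (\ref{w1}) with $(1-\zeta^\ve)\varphi$. By (\ref{small}), $\|q_w\cdot\nabla\zeta^\ve\|\le C_\zeta\sqrt{\mu_\ve}$. So Lemma \ref{lem-cc} applies in $\Omega$ to $(1-\zeta^\ve)\Phi^\ve S^\ve$ and $u^\ve-u$. The contribution of the matrix to the integral is at most $C\|1-\zeta\|_{L^1(Y_\mx)}$. By (\ref{fixed}), $\limsup Q^\ve_\fr\le C\|1-\zeta\|_{L^1(Y_\mx)}$, which is arbitrarily small.

\emph{The case $\mu=\infty$.} Lemma \ref{lem-cc} applied to $\Phi^\ve S^\ve$, together with (\ref{fixed}) and (D.2), gives $Q^\ve_\fr+Q^\ve_\mx\to0$, where
$$Q^\ve_\mx=\int_{\Omega_T\times Y_\mx}\D\Phi^\ve\,(s^\ve-\Pc(S))(\D u^\ve-u).$$
By (\ref{energy}), $\|\nabla_y\beta_\mx(s^\ve)\|^2\le C/\mu_\ve\to0$. The Poincar\'e and trace inequalities in $Y_\mx$, and the uniform continuity of $\beta_\mx^{-1}$, show that
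\begin{equation}\label{flat}
s^\ve(x,y,t)-s^\ve(x,y',t)\to0\quad\text{in measure on }\Omega_T\times Y_\mx\times\Gamma_{\fr\mx}.
\end{equation}
The same holds for $\D u^\ve$. Up to an error $o(1)$, we may therefore evaluate the last two factors of $Q^\ve_\mx$ at $y'\in\Gamma_{\fr\mx}$ and average over $y'$. By (\ref{interface}), their product then has the form
$$\big(\sigma_\mx(r')-\sigma_\mx(r)\big)\big(\beta_\fr(\sigma_\fr(r'))-\beta_\fr(\sigma_\fr(r))\big)\ge0,\qquad r=P_{\fr,c}(S(x,t)).$$
Hence $\liminf Q^\ve_\mx\ge0$, and $Q^\ve_\fr\to0$. \fin

\section{The dilated functions in the matrix blocks}\label{s5}

Set $v^\ve=\beta_\mx(s^\ve)$ and $G^\ve=\ve\lambda_{\mx,w}(s^\ve)\D(\nabla\Pg^\ve_\mx-g)$. Test (\ref{w1}) with functions supported in a single block, rescale, and integrate in $x$. For a.e. $t$ and all $\psi\in L^2(\Omega;H^1_0(Y_\mx))$ we obtain
\begin{equation}\label{dil}
\int_{\Omega\times Y_\mx}\D\Phi^\ve\,(s^\ve(t)-\D S^0_\mx)\,\psi=-\mu_\ve\int_{\Omega_t\times Y_\mx}\D A^\ve\,(\nabla_yv^\ve+G^\ve)\cdot\nabla_y\psi .
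\end{equation}
Lemmas \ref{lem-energy} and \ref{lem-key} give
\begin{equation}\label{dilest}
\mu_\ve\big(\|\nabla_yv^\ve\|^2+\|G^\ve\|^2\big)\le C,\qquad\text{and}\qquad\mu_\ve\|G^\ve\|^2\to0\ \text{ under (R)}.
\end{equation}
The next lemma shows that the boundary values of $v^\ve$ converge strongly in the trace norm of $H^1(Y_\mx)$, although they need not be a function of $S^\ve_\fr$.

\begin{lemma}\label{lem-lift}
Let $0<\mu<\infty$, assume (R), and set $b=\beta_\mx(\Pc(S))$. There exist $z^\ve\to0$ in $L^2(\Omega_T;H^1(Y_\mx))$ such that $v^\ve-b-z^\ve\in L^2(\Omega_T;H^1_0(Y_\mx))$.
\end{lemma}

\pf{Lemma \ref{lem-lift}} The function $\mathcal M_J=\beta_\mx\circ\Pc\circ T^J_\fr\circ\beta_\fr^{-1}$ is Lipschitz, with constant at most $\max_J(a_\mx/a_\fr)$. For $r\in\bar\R$, both $T^J_\mx\sigma_\mx(r)$ and $\Pc(T^J_\fr\sigma_\fr(r))$ equal the value of $\sigma_\mx$ at the projection of $r$ onto $J$. Hence, using (\ref{interface}),
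$$
\beta_\mx(S^\ve_\mx)=\beta^J_\mx(S^\ve_\mx)+\mathcal M_J(u^\ve)\ \text{ on }\Sigma^\ve_T,\qquad b=\beta^J_\mx(\Pc(S))+\mathcal M_J(u).
$$
Thus
$$z^{\ve,J}=\D\big[\beta^J_\mx(S^\ve_\mx)+\mathcal M_J(u^\ve)\big]-b$$
has the same trace as $v^\ve-b$. By (\ref{tails}) and $\|\nabla_y\D u^\ve\|\le C\ve$, we have $\limsup_{\ve\to0}\|\nabla_yz^{\ve,J}\|^2\le Ce(J)/\mu$.

On $[\Pc(0),\Pc(1)]$ we have $|\beta^J_\mx|\le\int_{I_\fr\setminus J}a_\mx\le e(J)$. By (\ref{maxp}) and Proposition \ref{pr-comp}, it follows that $\limsup_{\ve\to0}\|z^{\ve,J}\|\le Ce(J)$. It remains to let $J=J(\ve)$ increase to $I_\fr$ slowly enough. \fin

\section{Homogenization results}\label{s6}

We begin with the notation and with the part of the result common to all contrasts.
\begin{itemize}
\item[-] For $\xi\in\R^d$, let $w\in H^1_{per}(Y)$ minimize $\int_{Y_\fr}K(x,y)(\xi+\nabla_yw)\cdot(\xi+\nabla_yw)\,dy$. We write $\xi+\nabla_yw=\X(x,y)\xi$ on $Y_\fr$.
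\item[-] The minimum equals $\Ks(x)\xi\cdot\xi$, where $\Ks=\int_{Y_\fr}K\X\,dy$ is symmetric and uniformly positive definite.
\item[-] $\Phi^\star=\int_{Y_\fr}\Phi\,dy$ and $\widehat\Phi_\mx=\int_{Y_\mx}\Phi\,dy$.
\item[-] $q^\star=-\Ks\lambda_\fr(S)(\nabla\Pg-g)$ and $q^\star_w=-\Ks[\lambda_{\fr,w}(S)(\nabla\Pg-g)+\nabla\beta_\fr(S)]$.
\item[-] $F^\star_w=|Y_\fr|(S^I_wf_I-Sf_P)$ and $F^\star=|Y_\fr|((S^I_w+S^I_n)f_I-f_P)$.
\end{itemize}
The macroscopic system is
\begin{equation}\label{macro}
\partial_t\Big(\Phi^\star S+\int_{Y_\mx}\Phi s\,dy\Big)+{\rm div}\,q^\star_w=F^\star_w,\qquad{\rm div}\,q^\star=F^\star .
\end{equation}
It is understood together with its boundary and initial conditions, in the following sense. The functions $\Pg$ and $\beta_\fr(S)-\beta_\fr(\sigma_\fr(0))$ belong to $L^2(0,T;V)$, and for a.e. $t$ and all $\varphi\in V$,
\begin{equation}\label{macrow}
\begin{gathered}
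\int_\Omega\Big[\Phi^\star(S(t)-S^0_\fr)+\int_{Y_\mx}\Phi\,(s(t)-S^0_\mx)\,dy\Big]\varphi=\int_{\Omega_t}(q^\star_w\cdot\nabla\varphi+F^\star_w\varphi),\\
\int_\Omega\big(q^\star(t)\cdot\nabla\varphi+F^\star(t)\varphi\big)=0 .
\end{gathered}
\end{equation}
After division by $|Y_\mx|$, this is the global pressure form of the effective equations in \cite{AJPV}.

\begin{theorem}\label{th-macro}
Assume (A.1)--(A.6). For every $\mu\in[0,\infty]$, the limits $S,\Pg,s$ defined by (\ref{limits}) satisfy (\ref{macro}). Moreover, strongly in $L^2(\Omega_T\times Y_\fr)$,
$$\D S^\ve_\fr\to S,\qquad\D(\nabla\Pg^\ve_\fr-g)\to\X(\nabla\Pg-g).$$
\end{theorem}

\pf{Theorem \ref{th-macro}} The first convergence follows from Proposition \ref{pr-comp} and (D.2). By (D.3), along a further subsequence,
$$\D\nabla\widetilde\Pg^\ve_\fr\wto\nabla\Pg+\nabla_yw_p,\qquad\D\nabla u^\ve\wto\nabla u+\nabla_yw_s .$$
Test (\ref{w1}) and the time integral of (\ref{w2}) with $\ve\varphi_1(x)\varphi_2(x/\ve)$, where $\varphi_1\in C^\infty_c(\Omega)$ and $\varphi_2\in C^\infty_{per}(Y)$. The matrix fluxes disappear in the limit by (\ref{small}). Since $\lambda_\fr(S)$ is positive and independent of $y$, we obtain, first from (\ref{w2}) and then from (\ref{w1}),
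$$
\int_{Y_\fr}K(\nabla\Pg-g+\nabla_yw_p)\cdot\nabla_y\varphi_2\,dy=0,\qquad\int_{Y_\fr}K(\nabla u+\nabla_yw_s)\cdot\nabla_y\varphi_2\,dy=0 .
$$
So on $Y_\fr$ the vectors in parentheses equal $\X(\nabla\Pg-g)$ and $\X\nabla u$, whatever the further subsequence. Testing with a fixed $\varphi\in V$ now gives (\ref{macrow}).

Next test (\ref{w2}) with $\widetilde\Pg^\ve_\fr$. By (\ref{small}) and (\ref{macrow}),
$$
-\int_{\Omega^\ve_{\fr,T}}q\cdot\nabla\Pg^\ve_\fr=\int_{\Omega^\ve_{\fr,T}}F\,\Pg^\ve_\fr+O(\sqrt\vk)\ \to\ \int_{\Omega_T}F^\star\Pg=-\int_{\Omega_T}q^\star\cdot\nabla\Pg .
$$
Also $\int_{\Omega^\ve_{\fr,T}}q\cdot g\to\int_{\Omega_T}q^\star\cdot g$. Adding these relations, we get
$$
\int_{\Omega^\ve_{\fr,T}}\lambda_\fr(S^\ve_\fr)|\nabla\Pg^\ve_\fr-g|_\ve^2\to\int_{\Omega_T\times Y_\fr}\lambda_\fr(S)\,K\X(\nabla\Pg-g)\cdot\X(\nabla\Pg-g).
$$
Thus $\D[(\lambda_\fr(S^\ve_\fr)A^\ve)^{1/2}(\nabla\Pg^\ve_\fr-g)]$ converges weakly, and the upper limit of its norms does not exceed the norm of its limit. It therefore converges strongly. The last assertion follows by uniform ellipticity. \fin

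\subsection{High contrast media: the critical case $0<\mu<\infty$}

Here (\ref{macro}) is closed by the imbibition problem
\begin{equation}\label{imb}
\left\{\begin{array}{ll}
\Phi\,\partial_ts-\mu\,{\rm div}_y(K\nabla_y\beta_\mx(s))=0&\text{in }\Omega_T\times Y_\mx,\\[1mm]
s=\Pc(S)&\text{on }\Omega_T\times\Gamma_{\fr\mx},\\[1mm]
s=S^0_\mx&\text{at }t=0.
\end{array}\right.
\end{equation}
This means that $\beta_\mx(s)-\beta_\mx(\Pc(S))\in L^2(\Omega_T;H^1_0(Y_\mx))$ and that, with $v=\beta_\mx(s)$,
\begin{equation}\label{imbw}
\int_{\Omega\times Y_\mx}\Phi\,(s(t)-S^0_\mx)\,\psi=-\mu\int_{\Omega_t\times Y_\mx}K\nabla_yv\cdot\nabla_y\psi
\end{equation}
for a.e. $t$ and all $\psi\in L^2(\Omega;H^1_0(Y_\mx))$. Our main result is the following.

\begin{theorem}\label{th-crit}
Assume (A.1)--(A.6) and (R), and let $0<\mu<\infty$. Then $(S,\Pg,s)$ solves the double porosity problem (\ref{macro}), (\ref{imb}). In addition to the convergences of Theorem \ref{th-macro},
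$$\D S^\ve_\mx\to s,\qquad\ve\D\nabla\Pg^\ve_\mx\to0\qquad\text{strongly in }L^2(\Omega_T\times Y_\mx).$$
\end{theorem}

\pf{Theorem \ref{th-crit}} The second convergence is contained in (\ref{maxp}). By (\ref{dilest}), along a further subsequence $v^\ve\wto v$ in $L^2(\Omega_T;H^1(Y_\mx))$. The limit of (\ref{dil}) is (\ref{imbw}), and $v-b$ has zero trace by Lemma \ref{lem-lift}. It remains to show that $s^\ve\to s$ strongly, since this gives $v=\beta_\mx(s)$.

We adapt Oleinik's uniqueness argument \cite[Chapter 5]{Vaz}. The functions $\psi^\ve=v^\ve-v-z^\ve$ are bounded in $L^2(\Omega_T;H^1_0(Y_\mx))$. Subtracting (\ref{imbw}) from (\ref{dil}) gives
$$
\int_{\Omega\times Y_\mx}m^\ve(t)\,\psi=-\int_{\Omega_t\times Y_\mx}\big(\mu_\ve\D A^\ve\,\nabla_y\psi^\ve+N^\ve\big)\cdot\nabla_y\psi ,
$$
where
\begin{align*}
m^\ve&=\D\Phi^\ve\,(s^\ve-\D S^0_\mx)-\Phi\,(s-S^0_\mx),\\
N^\ve&=\mu_\ve\D A^\ve\,(G^\ve+\nabla_yz^\ve)+(\mu_\ve\D A^\ve-\mu K)\nabla_yv .
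\end{align*}
By (A.1), (A.2), (\ref{dilest}) and Lemma \ref{lem-lift}, both $m^\ve-\Phi(s^\ve-s)$ and $N^\ve$ tend to zero in $L^2$. Take $\psi=\psi^\ve(t)$ and integrate over $(0,T)$. With $U^\ve=\int_0^T\nabla_y\psi^\ve\,dt$, the symmetry of $A^\ve$ yields
$$
\int_{\Omega_T\times Y_\mx}\Phi\,(s^\ve-s)(v^\ve-v)=-\frac{\mu_\ve}2\int_{\Omega\times Y_\mx}\D A^\ve\,U^\ve\cdot U^\ve+o(1)\le o(1).
$$
Since $s^\ve\wto s$, we may replace $v$ by $\beta_\mx(s)$ on the left, with a further error $o(1)$. The integrand becomes $\Phi(s^\ve-s)(\beta_\mx(s^\ve)-\beta_\mx(s))\ge0$, and (M) gives $s^\ve\to s$ strongly. \fin

If $I_\mx\subset I_\fr$, the theorem applies to all data. The converse also holds.

\begin{proposition}\label{pr-sharp}
Let $0<\mu<\infty$ and $I_\mx\not\subset I_\fr$. There are constant data for which no limit satisfies (\ref{imb}). Moreover, no function in place of $\Pc$ makes (\ref{imb}) valid for all data.
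\end{proposition}

\pf{Proposition \ref{pr-sharp}} We have $\Pc(0)>0$ or $\Pc(1)<1$. Exchanging the phases if necessary, assume $\Pc(0)>0$. Then $P_{\fr,c}(0)$ is finite, and we take it as the value of $p_n-p_w$ on $\Gamma_1$, so that $S=0$ there. Let $g=0$, $f_I=f_P=0$, $S^0_\fr=0$ and $S^0_\mx=c$, where $c=0$ or $c=\Pc(0)$.

In both cases $s\ge c$; in the second this follows from (\ref{maxp}). The second equation of (\ref{macrow}) gives $\Pg=0$. In the first, take $\varphi=\int_0^t\beta_\fr(S)\,d\tau\ge0$. The left-hand side is nonnegative and the right-hand side equals $-\int_\Omega\Ks\nabla\varphi\cdot\nabla\varphi$. Hence $S=0$. Then (\ref{macrow}) gives $\int_{Y_\mx}\Phi(s-c)\,dy=0$, that is, $s=c$. So the same fracture saturation $S=0$ occurs with the two different boundary values $0$ and $\Pc(0)$. \fin

\subsection{Very high contrast media: $\mu=0$}

In this case the blocks do not take part in the flow.

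\begin{theorem}\label{th-high}
Assume (A.1)--(A.6) and let $\mu=0$. Then $\D S^\ve_\mx\to S^0_\mx$ strongly in $L^2(\Omega_T\times Y_\mx)$, and
$$\Phi^\star\partial_tS+{\rm div}\,q^\star_w=F^\star_w,\qquad{\rm div}\,q^\star=F^\star .$$
\end{theorem}

\pf{Theorem \ref{th-high}} By (\ref{dilest}), the right-hand side of (\ref{dil}) is $O(\sqrt{\mu_\ve})$. Hence $s=S^0_\mx$, and the equations follow from Theorem \ref{th-macro}.

Let $B$ be a primitive of $\beta_\mx$, let $h(z)=\int_0^z(\lambda_{\mx,w}/\lambda_\mx)\,d\beta_\mx$, and let $\zeta,\zeta^\ve$ be as in the proof of Proposition \ref{pr-comp}. Apply Lemma \ref{lem-chain} with $\mathcal V=H^1_0(\Omega^\ve_\mx)$, $E=\zeta^\ve B$ and $w=\zeta^\ve\beta_\mx(S^\ve_\mx)$. Drop the dissipation term and use (\ref{w2}) with the test function $\zeta^\ve h(S^\ve_\mx)$. This gives
$$
\int_{\Omega^\ve_\mx}\Phi^\ve\zeta^\ve\big(B(S^\ve_\mx(t))-B(S^0_\mx)\big)\le\int_{\Omega^\ve_{\mx,t}}\big(\beta_\mx(S^\ve_\mx)q_w-h(S^\ve_\mx)q\big)\cdot\nabla\zeta^\ve\le C_\zeta\sqrt{\mu_\ve}.
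$$
Since $s^\ve\wto S^0_\mx$, we deduce that
$$
\limsup_{\ve\to0}\int_{\Omega_T\times Y_\mx}\Phi\zeta\big[B(s^\ve)-B(S^0_\mx)-B'(S^0_\mx)(s^\ve-S^0_\mx)\big]\le0 .
$$
As $B$ is strictly convex and $\zeta$ is arbitrary, the convergence is strong. \fin

\subsection{Moderate contrast media: $\mu=\infty$}

We complete $\Pc$ to a monotone graph $\widehat\Pc$ by setting
$$\widehat\Pc(0)=[0,\Pc(0)],\qquad\widehat\Pc(z)=\{\Pc(z)\}\ \text{ for }0<z<1,\qquad\widehat\Pc(1)=[\Pc(1),1].$$

\begin{theorem}\label{th-mod}
Assume (A.1)--(A.6) and let $\mu=\infty$. Then $s$ does not depend on $y$, and
$$
\partial_t(\Phi^\star S+\widehat\Phi_\mx s)+{\rm div}\,q^\star_w=F^\star_w,\qquad{\rm div}\,q^\star=F^\star,\qquad s\in\widehat\Pc(S)\ \text{ a.e.}
$$
If (R) holds, then $s=\Pc(S)$ and $\D S^\ve_\mx\to\Pc(S)$ strongly in $L^2(\Omega_T\times Y_\mx)$.
\end{theorem}

The vertical parts of $\widehat\Pc$ play the role of the latent heat in the Stefan problem.

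\medskip
\pf{Theorem \ref{th-mod}} By (\ref{flat}), $s$ does not depend on $y$, and the equations follow from Theorem \ref{th-macro}. The graph of $\widehat\Pc$ is the compact set $\{(\sigma_\fr(r),\sigma_\mx(r)):r\in\bar\R\}$. By (\ref{interface}), it contains the trace of $(\D S^\ve_\fr,s^\ve)$ on $\Gamma_{\fr\mx}$. The first component of this trace tends to $S$ in measure by Proposition \ref{pr-comp}. Using (\ref{flat}) again, we find that ${\rm dist}(s^\ve,\widehat\Pc(S))\to0$ in measure on $\Omega_T\times Y_\mx$. Since $\widehat\Pc(S)$ is a closed interval, it contains the weak limit $s$.

It also follows that the projection of $s^\ve$ onto $[\Pc(0),\Pc(1)]$ tends to $\Pc(S)$ in measure. Under (R), this projection differs from $s^\ve$ by $o(1)$ in $L^2$, by (\ref{maxp}). \fin

\subsection{Correctors for the capillary fluxes}

\begin{theorem}\label{th-corr}
Assume (A.1)--(A.6) and (R). If $\mu=\infty$, assume also that $S^0_\mx=\Pc(S^0_\fr)$. Let $T'<T$.

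(i) If $0<\mu<\infty$, then $\ve\D\nabla\beta_\mx(S^\ve_\mx)\to\nabla_y\beta_\mx(s)$ strongly in $L^2(\Omega_{T'}\times Y_\mx)$.

(ii) If $\mu\in\{0,\infty\}$ or $I_\fr\subset I_\mx$, then $\D\nabla\beta_\fr(S^\ve_\fr)\to\X\nabla\beta_\fr(S)$ strongly in $L^2(\Omega_{T'}\times Y_\fr)$.
\end{theorem}

In the setting of \cite{AJPV} all these conditions on the curves and the data are satisfied, and every weak solution is admissible.

\medskip
\pf{Theorem \ref{th-corr}} Fix $J$. Take $\omega=a_\mx\one_J$ if $0<\mu<\infty$, and $\omega=\one_J$ otherwise. Let $\bb_\ell$ be as in Lemma \ref{lem-sharp}. If $0<\mu<\infty$, then $\bb_\mx=\beta_\mx\circ T^J_\mx+{\rm const}$. Terms carrying the factor $\mu$ below are omitted when $\mu\in\{0,\infty\}$.

\emph{Step 1: an energy equality for the limit.} Let $\mathsf S$ equal $S$ on $Y_\fr$ and $s$ on $Y_\mx$, and define $\mathsf S^0$ in the same way. Let $\mathcal V$ consist of the functions on $\Omega\times Y$ equal to some $\varphi\in V$ on $Y_\fr$ and to $\varphi+\psi$ on $Y_\mx$, where
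$$
\psi\in L^2(\Omega\times Y_\mx)\ \ (\mu=0),\qquad\psi\in L^2(\Omega;H^1_0(Y_\mx))\ \ (0<\mu<\infty),\qquad\psi=0\ \ (\mu=\infty).
$$
By the preceding theorems, $\mathsf S$ satisfies the equation of Lemma \ref{lem-chain} with $d\nu=\Phi\,dx\,dy$ and the functional
$$(\varphi,\psi)\mapsto\int_\Omega(q^\star_w\cdot\nabla\varphi+F^\star_w\varphi)-\mu\int_{\Omega\times Y_\mx}K\nabla_y\beta_\mx(s)\cdot\nabla_y\psi .$$
Put $\pi=P_{\fr,c}(S)$ and $w=-\phi(\pi)$ on $Y_\fr$. On $Y_\mx$ put $w=-\phi(P_{\mx,c}(s))$ if $\mu<\infty$, and $w=-\phi(\pi)$ if $\mu=\infty$. Then $w\in\partial E^\omega(\mathsf S)$ by (\ref{E}).

Moreover $w\in L^2(0,T;\mathcal V)$. Indeed, $\phi(\pi)$ is a Lipschitz function of $\beta_\fr(S)$ and vanishes on $\Gamma_1$. In the critical case $w=\bb_\mx(s)+{\rm const}$ on $Y_\mx$, and its trace is $-\phi(P_{\mx,c}(\Pc(S)))=-\phi(\pi)$, because $\omega=0$ outside $I_\mx$. The same formulas applied to $\mathsf S^0$ give an element $w^0\in\partial E^\omega(\mathsf S^0)$ of the closure of $\mathcal V$. For $\mu=\infty$ this uses $S^0_\mx=\Pc(S^0_\fr)$.

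Thus Lemma \ref{lem-chain} holds with equality. Testing the second equation of (\ref{macrow}) with $H_\fr(\pi)$, as in the proof of Lemma \ref{lem-entropy}, we obtain
\begin{equation}\label{equality}
\int_{\Omega\times Y}\Phi\big(E^\omega(\mathsf S(t))-E^\omega(\mathsf S^0)\big)+\int_0^t\mathcal D=\int_{\Omega_t}\big(F^\star H_\fr(\pi)-F^\star_w\phi(\pi)\big),
\end{equation}
where
$$\mathcal D=\int_\Omega\Ks\nabla\bb_\fr(S)\cdot\nabla\bb_\fr(S)+\mu\int_{\Omega\times Y_\mx}K\nabla_y\bb_\mx(s)\cdot\nabla_y\bb_\mx(s).$$

\emph{Step 2: convergence of the truncations.} Integrate (\ref{sharp}) and (\ref{equality}) over $t\in(0,T)$. Both dilated saturations converge strongly, so
\begin{equation}\label{limsup}
\limsup_{\ve\to0}\int_{\Omega_T}(T-t)|\nabla\bb(S^\ve)|_\ve^2\le\int_0^T(T-t)\,\mathcal D\,dt .
\end{equation}
The function $\bb_\fr(S^\ve_\fr)$ is the restriction of a Lipschitz function of $u^\ve$. By (D.3), any weak limit of $\D\nabla\bb_\fr(S^\ve_\fr)$ has the form $\nabla\bb_\fr(S)+\nabla_yw_1$. Its energy on $Y_\fr$ is at least $\Ks\nabla\bb_\fr(S)\cdot\nabla\bb_\fr(S)$, with equality only if it equals $\X\nabla\bb_\fr(S)$. In the critical case we also have $\nabla_y\bb_\mx(s^\ve)\wto\nabla_y\bb_\mx(s)$. By (\ref{limsup}) and weak lower semicontinuity, each of the weighted energies converges. Hence, strongly in $L^2$ for $t<T'$,
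\begin{equation}\label{trunc}
\D\nabla\bb_\fr(S^\ve_\fr)\to\X\nabla\bb_\fr(S),\qquad\text{and}\qquad\nabla_y\beta_\mx(T^J_\mx s^\ve)\to\nabla_y\beta_\mx(T^J_\mx s)\ \text{ if }0<\mu<\infty .
\end{equation}
Under the hypotheses of (ii), $\omega$ is continuous and positive on $J$. Then $\nabla\beta_\fr(T^J_\fr S^\ve_\fr)=k(S^\ve_\fr)\nabla\bb_\fr(S^\ve_\fr)$, where $k=\sqrt{a_\fr/\omega}\circ P_{\fr,c}\circ T^J_\fr$ is continuous. So the first convergence in (\ref{trunc}) also holds with $\beta_\fr\circ T^J_\fr$ in place of $\bb_\fr$.

\emph{Step 3: removal of the truncation.} We have $\beta_\ell=\beta_\ell\circ T^J_\ell+\beta^J_\ell$. By (\ref{tails}) and weak lower semicontinuity, the terms with $\beta^J_\ell$ contribute at most $C\sqrt{e(J)}$ to the upper limits of the errors in (i) and (ii). Letting $J\uparrow I_\fr$ completes the proof. \fin

\end{document}
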